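\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[Almost isometries of function modules]{Almost isometries of function
modules, \\ by reduction to the isometric case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Blecher and Jarosz which
characterizes the modules $Af$, over a uniform algebra $A$, that are almost
isometric to $A$. One lemma yields their description of isometries, and the
same lemma, applied to an algebra of sequences, settles the almost isometric
case.
\end{abstract}

\maketitle

\section{Introduction.}

Let $A$ be a {\em uniform algebra} on a compact Hausdorff space $\Omega$,
that is, a closed subalgebra of $C(\Omega)$ containing the constants and
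separating the points. Each strictly positive $f\in C(\Omega)$ gives a closed
$A$-submodule $Af$ of $C(\Omega)$. Algebraically this module is a copy of
$A$, and the question is how much its norm remembers about $f$.

The main result of Blecher and Jarosz on this question
\cite[Corollary 4.2]{BJ} is the following. If $Af$ is almost isometric to $A$
as a Banach space, then it is almost isometric to $A$ as an $A$-module. When
$\Omega$ is the Shilov boundary, this happens exactly when $f$ is a uniform
limit of moduli of invertible elements of $A$. They also describe all linear
isometries between two modules of this kind \cite[Theorem 3.4]{BJ}; for a
second proof of that description, by multiplier algebras, they refer to
\cite{Bsh}. We prove both results in full, as Theorems \ref{main} and
\ref{iso} below. (References to \cite{BJ} are to the arXiv version.)

The difficulty is to show that if $T:A\to Af$ is nearly isometric and onto,
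then $T(1)/f$ is invertible in $A$. The argument in \cite{BJ}, which is the
only earlier one we know of, starts from a theorem of Jarosz
\cite[Theorem 6.1]{J1} that approximates $T$ by a weighted composition
operator on part of the boundary. It extracts further information from the
proof of that theorem, and continues with peaking functions and a chain of
estimates. None of these steps is needed here. If an isometry is written as
$af_1\mapsto L(a)f_2$, then
\[
L(1)L(ab)=L(a)L(b),
\]
and so $L(1)$ is invertible. This holds even for algebras which do not
separate points. It therefore applies to algebras of bounded sequences modulo
null sequences, where a sequence of better and better isomorphisms becomes an
isometry. Finally, an invertible element of such an algebra has invertible
terms from some index on. Apart from Gelfand theory and the existence of the
Shilov boundary, we use only the Hahn--Banach and Krein--Milman theorems, the
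latter with Milman's converse.

Both ideas have a history. The extreme point method and the displayed identity
come from the classical theory of isometries of uniform algebras
\cite{N,LRW}, \cite[Chapter 9]{Ho}, and the proof of \cite[Theorem 3.4]{BJ}
also begins with extreme points. Deducing almost isometric results from
isometric ones by means of ultraproducts is a device of Jarosz \cite{J2}, who
applied it to uniform algebras; see also \cite[Proposition 2.1]{RR} for
operator algebras. Our sequence algebra is a variant of it. What we add is a
form of the isometric theorem for modules which survives this passage to the
limit, and the resulting proof. The method does not give the numerical
estimates of the auxiliary Theorem 4.1 of \cite{BJ}, which it bypasses.

Section 3 treats isometries and Section 4 almost isometries. The proof of the
main theorem consists of Lemmas \ref{ext} and \ref{key} and Theorems
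\ref{seq} and \ref{main}.

\section{Notations and definitions}

Scalars are complex, and $\Omega,\Omega_1,\Omega_2$ are compact Hausdorff
spaces. We write $\|\cdot\|$ for the supremum norm, $\|\cdot\|_E$ for the
supremum over a subset $E$, and $C(\Omega)^+$ for the set of strictly positive
continuous functions. A {\em unital subalgebra} of $C(\Omega)$ contains the
constants, but need not separate points. If $A$ is a closed unital subalgebra
and $f\in C(\Omega)^+$, then
\begin{equation}\label{equiv}
(\min f)\|a\|\le\|af\|\le\|f\|\,\|a\|,\qquad a\in A,
\end{equation}
so $Af$ is closed. The group of invertible elements of $A$ is $A^{-1}$, and
$\bar Q(\Omega)$ is the closure of $\{|g|:g\in A^{-1}\}$ in $C(\Omega)$.

For a uniform algebra $A$ we regard $\Omega$ as a closed subset of the maximal
ideal space $M_A$, and identify functions with their Gelfand transforms. A
{\em boundary} is a subset of $M_A$ on which each $a\in A$ attains its norm.
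The Shilov boundary $\partial A\subset\Omega$ is the smallest closed boundary;
see \cite{Gam}.

For a closed subspace $X$ of $C(\Omega)$, let $\delta_x\in X^*$ be evaluation
at $x$. As in \cite{BJ}, $Ch(X)$ is the set of $x\in\Omega$ for which
$\delta_x$ is an extreme point of the unit ball of $X^*$, and $\partial X$ is
the closure of $Ch(X)$. For a uniform algebra the two meanings of $\partial$
are well known to agree.

Two Banach spaces are {\em almost isometric} if there are linear isomorphisms
$T$ of one onto the other with $\|T\|\,\|T^{-1}\|$ arbitrarily close to $1$.
Two Banach $A$-modules are {\em almost $A$-isometric} if these isomorphisms
can be chosen to be module maps, and {\em $A$-isometric} if there is an
isometric module isomorphism between them.

\section{Isometries of modules}

A surjective isometry of uniform algebras is an algebra isomorphism followed
by multiplication by an invertible element \cite{N,LRW}. We need the same
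statement with weights, and without separation of points. We begin with a
classical fact \cite[V.8.6]{DS}.

\begin{lemma}\label{ext}
Suppose that $X$ is a nonzero closed subspace of $C(\Omega)$. Every extreme
point of the unit ball of $X^*$ equals $\alpha\delta_x$ for some
$x\in Ch(X)$ and $|\alpha|=1$. A function in $X$ which vanishes on $Ch(X)$ is
zero.
\end{lemma}

\begin{proof}
The set $\{\alpha\delta_x:|\alpha|=1,\ x\in\Omega\}$ is weak$^*$ compact, and
by the Hahn--Banach theorem its weak$^*$ closed convex hull is the unit ball
of $X^*$. By Milman's theorem it contains all the extreme points. The second
assertion now follows from the Krein--Milman theorem.
\end{proof}

\begin{lemma}\label{key}
Suppose that $A\subset C(\Omega_1)$ and $B\subset C(\Omega_2)$ are closed
unital subalgebras, that $f_i\in C(\Omega_i)^+$, and that $T:Af_1\to Bf_2$ is
a surjective linear isometry. Then there are $h\in B^{-1}$ and an isometric
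algebra isomorphism $\theta$ of $A$ onto $B$ such that
\[
T(af_1)=\theta(a)hf_2,\qquad a\in A.
\]
\end{lemma}

\begin{proof}
Define a linear bijection $L:A\to B$ by $T(af_1)=L(a)f_2$. Let
$x\in Ch(Bf_2)$. Since $T^*$ is a surjective isometry, $T^*\delta_x$ is an
extreme point of the unit ball of $(Af_1)^*$. By Lemma \ref{ext} there are
$t\in\Omega_1$ and $|\alpha|=1$ with
\begin{equation}\label{point}
L(a)(x)\,f_2(x)=\alpha\,a(t)f_1(t),\qquad a\in A.
\end{equation}
Thus $a\mapsto L(a)(x)$ is a constant multiple of a multiplicative functional.
Hence, for $a,b\in A$, the element $\big(L(1)L(ab)-L(a)L(b)\big)f_2$ of $Bf_2$
vanishes at every $x\in Ch(Bf_2)$. By Lemma \ref{ext} again,
\begin{equation}\label{prod}
L(1)L(ab)=L(a)L(b).
\end{equation}
Put $h=L(1)$. Taking $a=b=L^{-1}(1)$ in (\ref{prod}) shows that
$h\in B^{-1}$. Dividing (\ref{prod}) by $h^2$ shows that the linear bijection
$\theta=h^{-1}L$ is multiplicative. It is isometric because the norm in each
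of $A$ and $B$ is the spectral radius.
\end{proof}

For uniform algebras the lemma takes the following form.

\begin{theorem}[{\cite[Theorem 3.4]{BJ}}]\label{iso}
Suppose that $A$ and $B$ are uniform algebras on $\Omega_1$ and $\Omega_2$,
that $f_i\in C(\Omega_i)^+$, and that $T:Af_1\to Bf_2$ is a surjective linear
isometry. Then
\[
T(af_1)=(a\circ\varphi)hf_2,\qquad a\in A,
\]
where $h\in B^{-1}$ and $\varphi$ is a homeomorphism of $\Omega_2$ onto a
subset of $M_A$ with these properties:
\begin{itemize}
\item[(i)] $a\mapsto a\circ\varphi$ is an isometric algebra isomorphism of $A$
onto $B$;
\item[(ii)] $\varphi(\partial B)=\partial A$;
\item[(iii)] $\varphi$ maps $\partial(Bf_2)$ into $\Omega_1$, and
$|h|f_2=f_1\circ\varphi$ on $\partial(Bf_2)$.
\end{itemize}
When $A=B$, the map $T$ is a module map exactly when $\varphi$ is the
identity.
\end{theorem}

We first note a consequence, which is the model for the next section.

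\begin{corollary}
If $Af$ is linearly isometric to $A$, then it is $A$-isometric to $A$.
\end{corollary}

\begin{proof}
Write the isometry as $T(a)=\theta(a)hf$, where $\theta(a)=a\circ\varphi$.
Then $T\theta^{-1}$ is a surjective isometry, and it is the module map
$a\mapsto ahf$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
Take $h$ and $\theta$ from Lemma \ref{key}. The map $m\mapsto m\circ\theta$ is
a homeomorphism of $M_B$ onto $M_A$ under which the closed boundaries of the
two algebras correspond. Let $\varphi$ be its restriction to $\Omega_2$. Then
$\theta(a)=a\circ\varphi$, and we have the formula for $T$, (i) and (ii).

For $x\in Ch(Bf_2)$, equation (\ref{point}) reads
\[
a(\varphi(x))h(x)f_2(x)=\alpha\,a(t)f_1(t),\qquad a\in A.
\]
The choice $a=1$ gives $h(x)f_2(x)=\alpha f_1(t)$, and cancelling this nonzero
factor gives $\varphi(x)=t$. So (iii) holds on $Ch(Bf_2)$. It holds on the
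closure by continuity, since $\Omega_1$ is closed in $M_A$. Finally, if $A=B$,
then $T$ is a module map if and only if $\theta(a)hf_2=ahf_2$ for all $a$,
that is, if and only if $\theta$ is the identity.
\end{proof}

\section{Almost isometries of modules}

For a Banach space $X$, let $\widetilde X=\ell^\infty(X)/c_0(X)$ be the Banach
space of bounded sequences in $X$ modulo null sequences. The class $[x_n]$ of
a sequence has norm $\limsup\|x_n\|$. In particular, if $X$ is a closed
subspace of $Y$, then $\widetilde X$ is a closed subspace of $\widetilde Y$. A
bounded sequence of operators $R_n:X\to Y$ induces an operator
$\widetilde R:[x_n]\mapsto[R_nx_n]$, and
\begin{equation}\label{norm}
\|\widetilde R\|=\limsup\|R_n\|,
\end{equation}
as one sees by choosing unit vectors $x_n$ with $\|R_nx_n\|>\|R_n\|-1/n$.

With termwise operations $\widetilde{C(\Omega)}$ is a commutative unital
C$^*$-algebra, so it is $C(K)$ for some compact $K$. If $A$ is a uniform
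algebra on $\Omega$, then $\widetilde A$ is a closed unital subalgebra of
$C(K)$. If $f\in C(\Omega)^+$, then the class $[f]$ of the constant sequence is
positive and invertible, so $[f]\in C(K)^+$. By (\ref{equiv}),
\[
\widetilde{Af}=\widetilde A\,[f].
\]
Thus $\widetilde{Af}$ is again a module of the kind allowed in Lemma
\ref{key}.

\begin{theorem}\label{seq}
Suppose that $A$ and $B$ are uniform algebras on $\Omega_1$ and $\Omega_2$,
that $f_i\in C(\Omega_i)^+$, and that $T_n:Af_1\to Bf_2$ are surjective linear
isomorphisms with $\|T_n\|\to1$ and $\|T_n^{-1}\|\to1$. Then for all large $n$
\begin{equation}\label{fact}
T_n(af_1)=\theta_n(a)h_nf_2,\qquad a\in A,
\end{equation}
where $h_n\in B^{-1}$, and $\theta_n:A\to B$ are unital linear bijections with
$\|\theta_n\|\to1$ and $\|\theta_n^{-1}\|\to1$.
\end{theorem}

\begin{proof}
The sequences $(T_n)$ and $(T_n^{-1})$ induce mutually inverse contractions,
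so $\widetilde T:\widetilde A[f_1]\to\widetilde B[f_2]$ is a surjective
isometry. By Lemma \ref{key},
\begin{equation}\label{lim}
[T_n(a_nf_1)]=\theta([a_n])\,h\,[f_2],\qquad [a_n]\in\widetilde A,
\end{equation}
with $h$ invertible in $\widetilde B$ and $\theta$ a unital isometry of
$\widetilde A$ onto $\widetilde B$. Taking $a_n=1$ shows that $h=[h_n]$, where
$h_n=T_n(f_1)/f_2\in B$.

Write $h^{-1}=[k_n]$. Then $\|1-h_nk_n\|\to0$. After discarding finitely many
terms we have $\|1-h_nk_n\|\le\frac12$, so $h_n\in B^{-1}$ and
$\|h_n^{-1}\|\le2\|k_n\|$. Now (\ref{fact}) defines unital linear bijections
$\theta_n$, and the sequences $(\theta_n)$ and $(\theta_n^{-1})$ are bounded.
By (\ref{lim}) they induce $\theta$ and $\theta^{-1}$. So (\ref{norm}) gives
$\limsup\|\theta_n\|=\limsup\|\theta_n^{-1}\|=1$, and unital maps have norm at
least $1$.
\end{proof}

It matters here that Lemma \ref{key} does not assume separation of points. For
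example, let $A$ be the disk algebra on the closed disk. The limits of
$g_n(0)$ and of $g_n(1/n)$ along a free ultrafilter are distinct characters of
$\widetilde{C(\Omega)}$, but by the Schwarz lemma they agree on
$\widetilde A$.

We come to the main theorem. It is \cite[Corollary 4.2]{BJ}, with condition
(iii) inserted.

\begin{theorem}\label{main}
Suppose that $A$ is a uniform algebra on $\Omega$ and that
$f\in C(\Omega)^+$. The following are equivalent:
\begin{itemize}
\item[(i)] $Af$ is almost isometric to $A$;
\item[(ii)] $Af$ is almost $A$-isometric to $A$;
\item[(iii)] for every $\varepsilon>0$ there is $g\in A^{-1}$ with $f\le|g|$
on $\Omega$ and $|g|\le(1+\varepsilon)f$ on $\partial A$.
\end{itemize}
They are implied by the next condition, and are equivalent to it if
$\Omega=\partial A$:
\begin{itemize}
\item[(iv)] $f\in\bar Q(\Omega)$.
\end{itemize}
\end{theorem}

\begin{proof}
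(i) $\Rightarrow$ (ii). Choose isomorphisms $T_n:A\to Af$ with $\|T_n\|=1$ and
$\|T_n^{-1}\|\to1$. By Theorem \ref{seq}, $T_n(a)=\theta_n(a)h_nf$ for large
$n$. Then $S_n=T_n\theta_n^{-1}$ is the module isomorphism $a\mapsto ah_nf$,
and $\|S_n\|\,\|S_n^{-1}\|\to1$. The converse implication is trivial.

(ii) $\Rightarrow$ (iii). Put $r=(1+\varepsilon)^{-1}$. Let $S:A\to Af$ be a
module isomorphism with $r\|a\|\le\|Sa\|\le\|a\|$ for all $a$, and put
$u=S(1)$ and $g=S^{-1}(f)$. Then $gu=f$ and $u/f\in A$, so $g\in A^{-1}$.
Since $|u|\le1$, we have $f\le|g|$. It remains to see that the closed set
$\Gamma=\{x\in\Omega:|u(x)|\ge r\}$ contains $\partial A$. Let $a\in A$ have
norm one. For each $n$ we have $\|a^nu\|=\|S(a^n)\|\ge r$, so
$|a(x)|^n|u(x)|\ge r$ at some point $x$. Neither factor exceeds $1$, so
$x\in\Gamma$ and $|a(x)|\ge r^{1/n}$. Hence $\|a\|_\Gamma=1$, and $\Gamma$ is
a closed boundary.

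(iii) $\Rightarrow$ (ii). The module isomorphism $a\mapsto ag^{-1}f$ is
contractive, and
$\|ag^{-1}f\|\ge(1+\varepsilon)^{-1}\|a\|_{\partial A}
=(1+\varepsilon)^{-1}\|a\|$.

If (iv) holds, there are $g_n\in A^{-1}$ with $|g_n|/f\to1$ uniformly, and
$g=g_n/\min(|g_n|/f)$ satisfies (iii) for large $n$. If $\Omega=\partial A$,
then (iii) gives $\|f-|g|\,\|\le\varepsilon\|f\|$, and (iv) follows.
\end{proof}

The proof of (i) $\Rightarrow$ (ii) is unchanged if $Af$ is only assumed to be
almost isometric to some uniform algebra, not necessarily $A$. Condition (iii)
also gives the two complements \cite[Corollaries 4.3 and 4.4]{BJ}.

\begin{corollary}
Suppose that $A$ is a uniform algebra on $\Omega$ and that
$f\in C(\Omega)^+$.
\begin{itemize}
\item[(a)] $Af$ is almost isometric to $A$ if and only if restriction to
$\partial A$ is isometric on $Af$ and $f_{|\partial A}\in\bar Q(\partial A)$.
\item[(b)] $f\in\bar Q(\Omega)$ if and only if both $Af$ and $Af^{-1}$ are
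almost isometric to $A$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) Condition (iii) implies that $f_{|\partial A}\in\bar Q(\partial A)$, and
that
\[
\|af\|\le\|ag\|=\|ag\|_{\partial A}\le(1+\varepsilon)\|af\|_{\partial A}
\]
for all $a\in A$ and $\varepsilon>0$. For the converse, apply Theorem
\ref{main} on $\partial A$.

(b) If $f\in\bar Q(\Omega)$, then also $f^{-1}\in\bar Q(\Omega)$, and Theorem
\ref{main} applies to both. Conversely, let $g$ and $g'$ satisfy (iii) for $f$
and $f^{-1}$. Then $|gg'|\le(1+\varepsilon)^2$ on $\partial A$, hence on
$\Omega$. Therefore
$f\le|g|\le(1+\varepsilon)^2/|g'|\le(1+\varepsilon)^2f$ on $\Omega$.
\end{proof}

We end with the statement for abstract modules from
\cite[Corollary 4.6]{BJ}. It is obtained there from representation theorems
for function modules, but the weight can be constructed directly.

\begin{proposition}
Suppose that $A$ is a uniform algebra on $\Omega$. A Banach $A$-module $X$ is
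almost $A$-isometric to $A$ if and only if it is $A$-isometric to $Af$ for
some strictly positive $f\in\bar Q(\Omega)$.
\end{proposition}

\begin{proof}
Sufficiency is part of Theorem \ref{main}. For necessity, let $S_n:A\to X$ be
module isomorphisms with $\|S_n\|=1$ and $c_n=\|S_n^{-1}\|\to1$. Put
$x=S_1(1)$ and $g_n=S_n^{-1}(x)$, so that $X=Ax$. Multiplication by $g_n$ is
the bijection $S_n^{-1}S_1$ of $A$, so $g_n\in A^{-1}$. Also
$g_n/g_m=S_n^{-1}S_m(1)$ has norm at most $c_n$. Hence
\[
-\log c_m\le\log|g_n|-\log|g_m|\le\log c_n\quad\text{on }\Omega,
\]
and $|g_n|$ converges uniformly to a strictly positive $f\in\bar Q(\Omega)$.
Since $S_n(ag_n)=ax$, we have $\|ax\|\le\|ag_n\|\le c_n\|ax\|$. In the limit
$\|ax\|=\|af\|$, so $ax\mapsto af$ is an $A$-isometry of $X$ onto $Af$.
\end{proof}

\end{document}
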